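\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{proc}{Procedure}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\one}{\mathbf{1}}

\title{Adaptive Spending Procedures and \\ the False Discovery Rate of $\alpha$-Investing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a stream of tests in which every significance level may depend on the earlier outcomes. The $\alpha$-investing method of Foster and Stine was built for this setting, but its false discovery rate (FDR) is known to be controlled only for monotone rules. We show that control fails in general, even with independent $p$-values. The worst-case FDR over $m$ tests tends to one as $m$ grows, and for small $\alpha$ it is asymptotic to $\alpha\{\log(1/\alpha)+\log\log m\}$. We then use the R\'enyi representation to design a way of paying for tests that controls the FDR under arbitrary adaptivity and at every stopping time. To spend $(1-\varepsilon)\alpha$ per discovery, it withholds a one-time amount $\kappa/\varepsilon$, where $\kappa=0.2945\ldots$ We prove that the constant $\kappa$ cannot be lowered.
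\end{abstract}

\noindent\emph{Keywords:} online multiple testing, $\alpha$-investing, false discovery rate, optional stopping, R\'enyi representation

\section{Introduction}\label{sec:intro}

Suppose that null hypotheses $H_1,\dots,H_m$ reach us one at a time, and that each must be accepted or rejected before the next is seen. Suppose also that we may react to what we learn: the level of each test, and the moment at which we quit, can depend on all earlier outcomes. We would like to keep the false discovery rate \citep[FDR,][]{bh95} below $\alpha$. The classical method for this situation is $\alpha$-investing \citep{fs08}, whose guarantee concerns a ratio of expectations, the mFDR. \citet{gsell16} pointed out that it was not known to control the FDR itself. Later theorems give FDR control for \emph{monotone} rules, in which an extra rejection never lowers a later level. They do not cover general investing rules, including the one that Foster and Stine suggested.

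In this paper we show that $\alpha$-investing does not control the FDR, find how large its FDR can be, and determine what has to be given up to restore control. Our starting point is the idea behind the \emph{ForwardStop} rule of \citet{gsell16} for ordered hypotheses. That rule maps $p$-values to $-\log(1-p)$, pads the list with infinitely many nulls, and reads the partial sums through the representation of \citet{renyi53}. We apply the same steps to $p$-values truncated at their test levels. The false rejections of any adaptive policy then become the points of a single Poisson process, run on a clock that the analyst can bound from above.

\subsection{Paying for Tests along a Stream}\label{sec:setup}

Let $p_t\in(0,1]$ be the $p$-value of $H_t$, adapted to a filtration $(\ff_t)$, and let $\nn$ be the set of true nulls. We call the other hypotheses \emph{signals}. In an \emph{adapted model} we assume only that
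\begin{equation}\label{eq:valid}
\PP(p_t\le x\mid\ff_{t-1})\le x\qquad\text{for all } x\in[0,1] \text{ and } t\in\nn .
\end{equation}
In an \emph{independent model}, the null $p$-values are independent and uniform, and the signal $p$-values are fixed numbers. Our upper bounds hold in all adapted models. Our lower bounds are attained in independent models.

A \emph{policy} chooses an $\ff_{t-1}$-measurable level $\alpha_t\in[0,1)$ and rejects $H_t$ if $p_t\le\alpha_t$. Choosing $\alpha_t=0$ skips the test, so a policy is also free to quit. Let $R_t$ and $V_t$ be the numbers of rejections and false rejections up to time $t$, and put $\FDP_t=V_t/(R_t\vee1)$. The FDR at a stopping time $\tau\le m$ is $\E[\FDP_\tau]$. Spending rules earn credit with each rejection, and they differ in what they pay for a test.

\begin{itemize}
\item \textbf{The Odds Payment:} In $\alpha$-investing, we start with wealth $W_0\in(0,\alpha]$ and may use any level whose odds $o_t=\alpha_t/(1-\alpha_t)$ satisfy $o_t\le W_{t-1}$. The wealth is updated by
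\begin{equation}\label{eq:invest}
W_t=W_{t-1}+\alpha\,\one\{p_t\le\alpha_t\}-o_t\,\one\{p_t>\alpha_t\}.
\end{equation}
\citet{fs08} proved that every such policy has $\E V_m/(\E R_m+1)\le\alpha$.

\item \textbf{The Level Payment:} Rules of the LORD family \citep{jm18,ramdas17} pay $\alpha_t$ whatever the outcome, and maintain $\sum_{s\le t}\alpha_s\le\alpha(R_{t-1}\vee1)$.

\item \textbf{The Clock Payment:} We propose to pay $-\log(1-\min\{p_t,\alpha_t\})$. The total paid,
\begin{equation}\label{eq:clock}
A_t=\sum_{s\le t}-\log\bigl(1-\min\{p_s,\alpha_s\}\bigr),
\end{equation}
will be called the \emph{clock}. Formally setting every level to one gives the partial sums used by \emph{ForwardStop}.
\end{itemize}

\noindent\textbf{Example.} Let $k$ signals alternate with $k$ nulls, starting with a signal, and let each signal have $p$-value $W_0/(1+W_0)$. Consider the following $\alpha$-investing policy. It tests each odd position at odds $W_0$, which costs nothing because the test rejects. It stakes the $\alpha$ just earned on the next position, and it quits after the first rejection at an even position. The $r$-th null is the one rejected with probability $\alpha(1+\alpha)^{-r}$, and then $\FDP=1/(r+1)$. The FDR is therefore
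\begin{equation}\label{eq:Sk}
S_k=\alpha\sum_{r=1}^k\frac{(1+\alpha)^{-r}}{r+1}\;\longrightarrow\;\alpha\bigl\{(1+\alpha)\log(1+1/\alpha)-1\bigr\}\qquad(k\to\infty).
\end{equation}
Table~\ref{tab:ex} evaluates the limit. At $\alpha=0.05$, two hundred hypotheses already give an FDR above $0.109$.

\begin{table}[t]
\centering
\caption{Limiting FDR of the $\alpha$-investing policy in the example, computed from \eqref{eq:Sk}.}\label{tab:ex}
\smallskip
\begin{tabular}{|l|rrrrr|}
\hline
Nominal level $\alpha$ & 0.2 & 0.1 & 0.05 & 0.01 & 0.001\\
\hline
FDR & 0.230 & 0.164 & 0.110 & 0.0366 & 0.0059\\
\hline
\end{tabular}
\end{table}

\subsection{Spending Rules for Adaptive FDR Control}

The example is not the worst case. For fixed $\alpha$, the largest FDR that $\alpha$-investing can reach tends to one as $m\to\infty$. For small $\alpha$ and $m\ge2/\alpha$ it is
\[
(1+o(1))\,\alpha\{\log(1/\alpha)+\log\log m\},
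\]
as long as this quantity is small. The failure does not require a policy tailored to the positions of the nulls, since the rule suggested by Foster and Stine can itself exceed its nominal level by a factor of order $\log(1/\alpha)$.

The clock payment removes the dependence on $m$. Our procedure, \emph{ClockSpend}, permits any policy that keeps the clock below
\begin{equation}\label{eq:budget}
b(r)=\max\{\beta\,(r\vee1),\ \eta r-d\},
\end{equation}
where $r$ is the current number of rejections. The small slope $\beta$ finances the first tests, and $\eta$ is the long-run rate of spending. At every stopping time, the FDR is at most
\[
\eta\,(1+\kappa/d)+\beta\log(e/\beta).
\]
Here, with $\phi$ and $\Phi$ the standard normal density and distribution function,
\begin{equation}\label{eq:kappa}
\kappa=\max_{y>0}\frac{y\,\phi(y)}{\Phi(y)}=0.2945\ldots
\end{equation}
Thus a long-run rate of $(1-\varepsilon)\alpha$ is available in exchange for the offset $d=\kappa/\varepsilon$. We show that, as $\varepsilon\to0$, no budget function achieves this rate with an asymptotically smaller offset.

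\subsection{Related Work}

\citet{ar14} generalized $\alpha$-investing while retaining mFDR control. \citet{jm18} proved FDR control at a fixed time for a class of monotone rules and independent $p$-values. This line was continued by LORD++ \citep{ramdas17} and by SAFFRON \citep{ramdas18}, which includes a monotone variant of $\alpha$-investing. \citet{zrnic21} obtained mFDR control at stopping times, and \citet{fisher21} obtained FDR control for certain restricted stopping rules. Methods based on e-values tolerate arbitrary dependence \citep{xr24}, but they ask for stronger evidence than a small $p$-value. To our knowledge, the worst-case FDR of $\alpha$-investing has not been determined before.

The term $\alpha\log(1/\alpha)$ comes from a known mechanism. \citet{su18}, building on \citet{dwork21}, proved the bound $\alpha\{1+\log(1/\alpha)\}$ for the Benjamini--Hochberg procedure when the signal $p$-values are chosen by an adversary who has seen the nulls. Our example is an online form of that adversary. \citet{fischer24} give stopping-time guarantees for several online procedures, including bounds of this form. Corollary~\ref{coro:linear} is a version of that bound for fully adaptive levels, and we regard it as a tool. The term $\log\log m$ has a different source, which is specific to the odds payment.

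The closest positive results are the simultaneous FDP bounds of \citet{kr20} and \citet{meah24}, and the SupLORD algorithm of \citet{xr22}. They use exponential supermartingales to control the whole FDP path, which is more than we ask. What we add for the FDR at stopping times is the exact exchange rate between slope and offset, with a matching lower bound.

Several of our tools are classical. Lemma~\ref{lem:clock} is a discrete form of the time-change theorem for point processes \citep{papangelou72}. The maximal inequality in Corollary~\ref{coro:linear} goes back to \citet{daniels45}, and its backward martingale proof entered the FDR literature with \citet{storey04}. Mixtures of exponential martingales are surveyed by \citet{robbins70}. The constant $\kappa$ comes from the solution by \citet{shepp69} of the Brownian version of the stopping problem of \citet{cr65}.

\subsection{Outline of this paper}

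Section~\ref{sec:control} builds the Poisson representation, introduces \emph{ClockSpend}, and states its guarantee and its optimality. Section~\ref{sec:existing} gives the worst-case FDR of $\alpha$-investing and of LORD++. Section~\ref{sec:conc} lists what remains open. Every proof is deferred to Appendix~\ref{sec:proofs}.

\section{False Discovery Rate Control for Adaptive Streams}\label{sec:control}

Write $Y_t=-\log(1-p_t)$ and $\ell_t=-\log(1-\alpha_t)$. Then $H_t$ is rejected when $Y_t\le\ell_t$, and the clock advances by $\min\{Y_t,\ell_t\}$. Let $A^0_t$ denote the part of the sum \eqref{eq:clock} that comes from true nulls.

\subsection{A R\'enyi Representation for Spending Rules}

For a uniform $p$-value, $Y_t$ is a standard exponential variable. We may picture the test as waiting for an exponential alarm, and giving up after time $\ell_t$. The R\'enyi representation rests on the fact that such waits can be cut and glued together without changing the rate at which alarms ring. This remains true when the length of each wait is chosen from the past.

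\begin{lemma}\label{lem:clock}
For every adapted model and every policy, there is a unit-rate Poisson process $\Pi$, possibly on an enlarged probability space, such that $V_t\le\Pi(A_t)$ for all $t$. In an independent model, $V_t=\Pi(A^0_t)$.
\end{lemma}

All that a policy can do, therefore, is decide how far to run one Poisson process and how many true discoveries to mix in. A first consequence is a bound that does not involve $m$.

\begin{coro}\label{coro:linear}
Let $0<\beta\le1$. If $A_t\le\beta(R_t\vee1)$ for all $t$, then $\E[\max_t\FDP_t]\le\beta\log(e/\beta)$.
\end{coro}

On average the clock payment is no dearer than the level payment. Its conditional mean is $\int_0^{\alpha_t}\PP(p_t>x\mid\ff_{t-1})(1-x)^{-1}dx$. This equals $\alpha_t$ for a uniform $p$-value, and is at most $\alpha_t$ for a stochastically smaller one.

\subsection{Spending at Nearly the Nominal Rate}

Corollary~\ref{coro:linear} gives FDR control only if we spend about $\alpha/\log(1/\alpha)$ per discovery forever. The loss it guards against occurs while the clock is still small, so we should be able to spend faster later on. Call a positive nondecreasing function $b$ on $\{0,1,2,\dots\}$ a \emph{budget}. A policy \emph{obeys} $b$ if
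\begin{equation}\label{eq:obey}
\ell_t\le b(R_{t-1})-A_{t-1}\qquad\text{for all }t .
\end{equation}
This implies $A_t\le b(R_t)$, so the constraint can always be met at the next step.

\begin{proc}[ClockSpend]
Fix $\beta,\eta\in(0,1)$ and $d>0$, and let $b$ be the budget \eqref{eq:budget}. At time $t$, use the past in any way to choose
\[
\alpha_t\le1-\exp\{A_{t-1}-b(R_{t-1})\}.
\]
Reject $H_t$ if $p_t\le\alpha_t$, and update the clock by \eqref{eq:clock}.
\end{proc}

\begin{theo}\label{theo:control}
In every adapted model and at every stopping time $\tau$, \emph{ClockSpend} satisfies
\[
\E[\FDP_\tau]\le\eta\,(1+\kappa/d)+\beta\log(e/\beta).
\]
\end{theo}

No monotonicity or independence is assumed. For instance, the choice $\eta=0.04$, $d=2$, $\beta=0.0004$ keeps the FDR below $0.05$, whereas Corollary~\ref{coro:linear} alone would limit the slope to about $0.0087$. The price is a slow start, because the first fifty or so discoveries must be made on the small slope $\beta$.

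\subsection{Optimality of the Offset}

For a budget $b$, let $\Psi_b$ be the supremum of $\E[\FDP_m]$ over all $m$, all independent models, and all policies that obey $b$.

\begin{theo}\label{theo:optimal}
As $d\to\infty$, every budget with $b(r)\ge\eta r-d$ for all $r$ satisfies
\[
\Psi_b\ge\eta\,\{1+(\kappa-o(1))/d\}.
\]
The $o(1)$ term does not depend on $b$, and is uniform for $\eta$ in compact subsets of $(0,1)$.
\end{theo}

Call a budget \emph{safe} at level $\alpha$ if every policy that obeys it has FDR at most $\alpha$, in every adapted model and at every stopping time. Let $d^*(\varepsilon)$ be the infimum of those $d$ for which some safe budget satisfies $b(r)\ge(1-\varepsilon)\alpha r-d$ for all $r$.

\begin{coro}\label{coro:tradeoff}
Fix $\alpha\in(0,1)$. Then $d^*(\varepsilon)\le\kappa/\varepsilon$ for all $\varepsilon\in(0,1)$, and $\varepsilon\,d^*(\varepsilon)\to\kappa$ as $\varepsilon\to0$. Moreover $d^*(0)=\infty$.
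\end{coro}

\section{The False Discovery Rate of Existing Rules}\label{sec:existing}

\subsection{General Investing Policies}

The odds payment is not tied to the clock. Suppose that we stake a large wealth $w$ on one null after another. Rejections are free, so we pay only once, at the first acceptance. By then the clock has advanced by roughly $w$ times a standard exponential variable. The relative fluctuation of the FDP therefore does not die out as discoveries accumulate. A policy can repeat this gamble on about $\log m$ geometrically growing scales and quit after a large outcome. The largest of $\log m$ exponential variables is about $\log\log m$.

The next theorem makes this precise. Let $\Psi(\alpha,m)$ be the supremum of $\E[\FDP_m]$ over all independent models and all $\alpha$-investing policies that depend only on past decisions. Let $\Psi^+(\alpha,m)$ be the supremum of $\E[\max_t\FDP_t]$ over all adapted models and all $\alpha$-investing policies, so that $\Psi\le\Psi^+$.

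\begin{theo}\label{theo:invest}
The following statements hold for any initial wealth $W_0\in(0,\alpha]$.
\begin{enumerate}
\item[(a)] For every $\alpha\in(0,1)$, we have $\Psi(\alpha,m)\to1$ as $m\to\infty$.
\item[(b)] For $m\ge3$ and $0<\delta\le1/2$,
\[
\Psi^+(\alpha,m)\le\alpha\log\frac{e}{\alpha\delta}+(1+10\delta)\,\alpha\,\{\log\log m+2\log(1/\delta)+3\}.
\]
\item[(c)] If $\alpha\to0$, $m\ge2/\alpha$ and $\alpha\log\log m\to0$, then both $\Psi(\alpha,m)$ and $\Psi^+(\alpha,m)$ equal
\[
(1+o(1))\,\alpha\{\log(1/\alpha)+\log\log m\}.
\]
\end{enumerate}
\end{theo}

Part (a) shows that the mFDR guarantee of $\alpha$-investing implies no bound at all on the FDR that is uniform in $m$. The streams needed to approach one are astronomically long, however. At realistic lengths $\log\log m$ is at most about three, which is comparable to $\log(1/\alpha)$.

\subsection{Two Standard Rules}

The policies behind Theorem~\ref{theo:invest} quit at well-chosen moments. The rule suggested by \citet{fs08} never quits. It sets
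\begin{equation}\label{eq:fsrule}
\alpha_t=\frac{W_{t-1}}{1+t-k_t},
\end{equation}
where $k_t$ is the time of the last rejection before $t$, or zero if there is none. It does not matter below how the rule is modified when the wealth exceeds one. A rejection restarts the schedule \eqref{eq:fsrule} and makes it burn its wealth sooner. A false rejection can thus cause the rule to miss all later signals, which has the same effect as quitting.

\begin{prop}\label{prop:fs}
For every $\delta>0$, all sufficiently small $\alpha$ and every $W_0\in(0,\alpha]$, there is an independent model in which the rule \eqref{eq:fsrule} has $\E[\FDP_m]\ge(1/2-\delta)\,\alpha\log(1/\alpha)$.
\end{prop}

Our second rule is LORD++. Given $w_0\in(0,\alpha]$ and a fixed positive sequence $(\gamma_j)$ that sums to one, it sets
\[
\alpha_t=w_0\gamma_t+(\alpha-w_0)\gamma_{t-\tau_1}+\alpha\sum_{j\ge2}\gamma_{t-\tau_j},
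\]
where $\tau_1<\tau_2<\cdots$ are the rejection times before $t$. With independent $p$-values, a nonincreasing $(\gamma_j)$ and a fixed horizon, it controls the FDR \citep{ramdas17}. Neither independence nor the fixed horizon can be dropped.

\begin{prop}\label{prop:lord}
As $\alpha\to0$, each of the following suprema for LORD++, with $m$ unrestricted, equals $(1+o(1))\,\alpha\log(1/\alpha)$: that of $\E[\FDP_\tau]$ over independent models and stopping times; that of $\E[\FDP_m]$ over adapted models; and that of $\E[\max_t\FDP_t]$ over adapted models.
\end{prop}

\section{Conclusions}\label{sec:conc}

We have shown that $\alpha$-investing does not control the FDR, even for independent $p$-values, and we have found its worst-case FDR to leading order. Charging each test its truncated exponential waiting time turns an adaptive analysis into a stopping problem for a Poisson process. This gives a procedure that controls the FDR at all stopping times, with an offset that is asymptotically the smallest possible.

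Some questions remain. For the particular rule \eqref{eq:fsrule}, our lower bound does not match the general upper bound of Theorem~\ref{theo:invest}, and it shows a violation only for small $\alpha$. Corollary~\ref{coro:tradeoff} concerns long-run spending, and we do not claim that \eqref{eq:budget} has the best shape for the first few discoveries. Finally, all of our lower bounds are worst-case statements. They say nothing about how often the FDR is inflated in typical streams.

\appendix

\section{Proofs}\label{sec:proofs}

We use Ville's inequality: a nonnegative supermartingale with initial value one ever reaches $x$ with probability at most $1/x$.

\begin{proof}[Proof of Lemma \ref{lem:clock}]
For $t\in\nn$, let $F_t$ be the conditional distribution function of $p_t$ given $\ff_{t-1}$. With fresh independent uniform variables $\zeta_t$, put
\[
U_t=F_t(p_t-)+\zeta_t\{F_t(p_t)-F_t(p_t-)\},\qquad E_t=-\log(1-U_t).
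\]
Add $\zeta_1,\dots,\zeta_t$ to $\ff_t$. Given the past, $U_t$ is uniform and $E_t$ is standard exponential. By \eqref{eq:valid} we have $U_t\le F_t(p_t)\le p_t$, so $E_t\le Y_t$. After time $m$, append infinitely many nulls with independent standard exponential $E_t$ and with $\ell_t=\infty$.

Let $B_t$ be the sum of $\min\{E_s,\ell_s\}$ over the nulls $s\le t$, so that $B_t\to\infty$. Place a point at $B_t$ whenever $t$ is null and $E_t\le\ell_t$, and let $\Pi(a)$ count the points in $(0,a]$. For $t\le m$ we have $B_t\le A_t$, and every false rejection creates a point. Hence $V_t\le\Pi(B_t)\le\Pi(A_t)$. In an independent model $E_t=Y_t$, which gives $V_t=\Pi(A^0_t)$.

It remains to identify the law of $\Pi$. Let $f\ge0$ be measurable with bounded support, and define
\[
Z_t=\exp\Bigl\{-\sum_{\text{points }x\text{ placed by time }t}f(x)+\int_0^{B_t}(1-e^{-f(x)})\,dx\Bigr\}.
\]
At a signal, $Z_t=Z_{t-1}$. At a null, put $a=B_{t-1}$ and $g(x)=\exp\{-\int_a^{a+x}e^{-f(y)}dy\}$. Integrating over $E_t$ gives
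\[
\E[Z_t/Z_{t-1}\mid\ff_{t-1}]=\int_0^{\ell_t}e^{-f(a+x)}g(x)\,dx+g(\ell_t)=g(0)=1 .
\]
So $Z_t$ is a bounded martingale. Letting $t\to\infty$ yields $\E\exp\{-\sum_xf(x)\}=\exp\{-\int(1-e^{-f})\}$, which is the Laplace functional of a unit-rate Poisson process.

The same argument applies, with no padding, to an infinite stream in which $B_t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:linear}]
Let $X=\sup_{a>0}\Pi(a)/a$. The process $\Pi(a)/a$ is a martingale with mean one as $a$ decreases. Doob's inequality on $[a_0,\infty)$, followed by $a_0\downarrow0$, gives $\PP(X>x)\le1/x$. By Lemma~\ref{lem:clock},
\begin{equation}\label{eq:early}
\FDP_t\le\min\{1,\beta X\}\qquad\text{whenever }A_t\le\beta(R_t\vee1).
\end{equation}
The mean of the right side is at most $\int_0^1\min\{1,\beta/y\}\,dy=\beta\log(e/\beta)$.
\end{proof}

The next two proofs use the function
\[
G(v,u)=\int_0^\infty(1+\lambda)^ve^{-\lambda u}\,d\lambda,\qquad v\ge0,\ u>0 .
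\]

\begin{proof}[Proof of Theorem \ref{theo:control}]
We first show that
\begin{equation}\label{eq:major}
v/u\le1+\kappa\,G(v,u).
\end{equation}
This is clear if $v\le u$, so let $v>u$. Substituting $\lambda=s/u$ gives $uG(v,u)=\int_0^\infty e^{h(s)}ds$, where $h(s)=v\log(1+s/u)-s$. For all $s\ge0$,
\[
h'(s)=\frac{v-u-s}{u+s}\ge\frac{v-u-s}{v},
\]
because the difference of the two sides is $(v-u-s)^2/\{v(u+s)\}$. Thus $h(s)\ge\{(v-u)s-s^2/2\}/v$. With $y=(v-u)/\sqrt v$, we get
\[
uG(v,u)\ge\sqrt v\int_0^\infty e^{yz-z^2/2}\,dz=\sqrt v\,\frac{\Phi(y)}{\phi(y)}\ge\frac{\sqrt v\,y}{\kappa}=\frac{v-u}{\kappa},
\]
which is \eqref{eq:major}.

Next, fix $\lambda>0$ and consider $(1+\lambda)^{V_t}e^{-\lambda A_t}$. It cannot increase at a signal. At a null, it is multiplied by the value at $p=p_t$ of
\[
(1+\lambda)^{\one\{p\le\alpha_t\}}\bigl(1-\min\{p,\alpha_t\}\bigr)^\lambda .
\]
This function of $p$ is nonincreasing, and its integral over $[0,1]$ is one. By \eqref{eq:valid}, its conditional mean is at most one. So the process is a supermartingale, and $\E[(1+\lambda)^{V_\tau}e^{-\lambda A_\tau}]\le1$. Multiplying by $e^{-\lambda d}$ and integrating over $\lambda$ gives $\E\,G(V_\tau,A_\tau+d)\le1/d$.

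Since $A_\tau\le b(R_\tau)$, either $A_\tau\le\beta(R_\tau\vee1)$ or $A_\tau+d\le\eta R_\tau$. In the first case we use \eqref{eq:early}. In the second, $\FDP_\tau\le\eta V_\tau/(A_\tau+d)$ and we use \eqref{eq:major}. In both cases,
\[
\FDP_\tau\le\min\{1,\beta X\}+\eta\,\{1+\kappa\,G(V_\tau,A_\tau+d)\}.
\]
Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:optimal}]
Let $c$ attain the maximum in \eqref{eq:kappa}.

\emph{A stopping time for the Poisson process.} Define
\[
T=\inf\{a\ge0:\Pi(a)\ge a+d+c\sqrt{a+d}\},\qquad U=T+d .
\]
The law of the iterated logarithm shows that $T$ is finite. It is a jump time of $\Pi$, and $\Pi(T)=\lceil U+c\sqrt U\rceil$. For integer $v$, expanding $(1+\lambda)^v$ gives
\[
G(v,u)=\frac{\PP\{\mathrm{Poisson}(u)\le v\}}{u\,\PP\{\mathrm{Poisson}(u)=v\}} .
\]
By the central limit theorem and Stirling's formula, as $u\to\infty$,
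\begin{equation}\label{eq:Gasym}
G(\lceil u+c\sqrt u\rceil,u)=(1+o(1))\,\frac{\Phi(c)}{\phi(c)\sqrt u}=(1+o(1))\,\frac{c}{\kappa\sqrt u}.
\end{equation}
The process $G(\Pi(a),a+d)$ is a mixture of exponential martingales, and it starts at $1/d$. Because $G$ increases in $v$, \eqref{eq:Gasym} shows that it is bounded on $[0,T]$. Optional stopping, \eqref{eq:Gasym} and $U\ge d$ now give
\begin{equation}\label{eq:gain}
\E\bigl[c/\sqrt U\bigr]=\frac{\kappa+o(1)}{d},\qquad\text{and hence}\qquad\E\bigl[\Pi(T)/U\bigr]\ge1+\frac{\kappa-o(1)}{d}.
\end{equation}

\emph{A policy that realizes it.} Take an infinite stream in which signals and uniform nulls alternate. Give the signal at position $t$ the value $Y_t=2^{-t}\min\{1,b(0)\}$, so that all signals together cost less than $\min\{1,b(0)\}$. Write $u=A^0+d$ for the current null clock plus $d$. If $\eta R<u+2$, the policy tests the next signal at a level equal to its $p$-value. Otherwise it tests the next null with $\ell=1$. All other hypotheses are skipped.

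This policy obeys $b$. Until the first null is tested, the total cost is below $b(0)$. When a null is tested, $b(R)\ge\eta R-d\ge A^0+2$. This covers the null clock so far, the present test, and all past and future signals.

The null clock diverges, so $V=\Pi(A^0)$ by Lemma~\ref{lem:clock}. We now let the policy quit as soon as $V\ge u+c\sqrt u$. Every jump of $\Pi$ ends a test, so it quits exactly when $A^0=T$.

\emph{The FDP on quitting.} Define
\[
Q(a)=\sup_{0\le s\le a}\{\Pi(a)-\Pi(s)-(a-s)/\eta\},\qquad\xi=\sup_{a\ge0}\frac{3+Q(a)}{\sqrt{a+d}} .
\]
Let $s$ be the null clock when the last signal is rejected. Just afterwards $R\le(s+d+2)/\eta+1$, and there are $\Pi(T)-\Pi(s)$ further rejections. On quitting we therefore have $\eta R\le U+3+Q(T)$. For large $d$ we also have $\Pi(T)\le2U$, and so
\begin{equation}\label{eq:fdplow}
\FDP\ge\frac{\eta\,\Pi(T)}{U+3+Q(T)}\ge\eta\Bigl\{\frac{\Pi(T)}{U}-\frac{2\xi}{\sqrt U}\Bigr\}.
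\end{equation}

By time reversal, $Q(a)$ is stochastically smaller than $\sup_{s\ge0}\{\Pi(s)-s/\eta\}$. Since $\eta<1$, there is a $\theta>0$ with $e^\theta-1\le\theta/\eta$, and Ville's inequality gives $\PP\{Q(a)\ge x\}\le e^{-\theta x}$. Also $Q(a)\le Q(k+1)+1/\eta$ for $a\in[k,k+1]$. Hence
\[
\E\,\xi^6\le\sum_{k\ge0}\frac{\E\{3+1/\eta+Q(k+1)\}^6}{(k+d)^3}=O(d^{-2}),
\]
uniformly for $\eta$ in compact subsets of $(0,1)$. Splitting at $\xi=\delta=d^{-1/10}$ and using \eqref{eq:gain},
\[
\E\bigl[\xi/\sqrt U\bigr]\le\delta\,\E\bigl[1/\sqrt U\bigr]+\delta^{-5}d^{-1/2}\,\E\,\xi^6=o(1/d).
\]
By \eqref{eq:gain} and \eqref{eq:fdplow}, the expected FDP on quitting is at least $\eta\{1+(\kappa-o(1))/d\}$. The policy quits after finitely many steps. Truncating the stream at $m$ and letting $m\to\infty$ proves the claim by monotone convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:tradeoff}]
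Apply Theorem~\ref{theo:control} with $\eta=(1-\varepsilon)\alpha$, $d=\kappa/\varepsilon$, and $\beta$ so small that $\beta\log(e/\beta)\le\varepsilon^2\alpha$. The resulting bound is at most $\alpha$, so $d^*(\varepsilon)\le\kappa/\varepsilon$.

Conversely, fix $\kappa'\in(0,\kappa)$ and suppose that $b(r)\ge(1-\varepsilon)\alpha r-\kappa'/\varepsilon$ for all $r$. Theorem~\ref{theo:optimal} gives $\Psi_b\ge(1-\varepsilon)\alpha\{1+(\kappa-o(1))\varepsilon/\kappa'\}$, which exceeds $\alpha$ for small $\varepsilon$. Thus $\liminf\varepsilon\,d^*(\varepsilon)\ge\kappa'$.

Finally, if $b(r)\ge\alpha r-d$ holds for some $d$, it holds for all larger $d$. Theorem~\ref{theo:optimal} with $\eta=\alpha$ then gives $\Psi_b>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:invest}]
\emph{The upper bound.} Let $D_t=\sum_{s\le t,\,s\in\nn}o_s\one\{p_s>\alpha_s\}$ be the wealth lost on nulls. By \eqref{eq:invest} and $o_t\le W_{t-1}$,
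\begin{equation}\label{eq:D}
D_t\le D_{t-1}+o_t\le\alpha(1+R_{t-1}).
\end{equation}
For $s\in\nn$, write $q_s=\PP(p_s\le\alpha_s\mid\ff_{s-1})$. Then \eqref{eq:valid} implies
\begin{equation}\label{eq:odds}
q_s\le o_s(1-q_s).
\end{equation}
Put $\rho=1/(\alpha\delta)$. We treat the times with $R_t\le\rho$ and with $R_t>\rho$ separately.

Let $g(r)=\one\{r+1\le\rho\}/(r+1)$. If $R_t\le\rho$, then $\FDP_t\le\sum_{s\in\nn}\one\{p_s\le\alpha_s\}\,g(R_{s-1})$. By \eqref{eq:odds}, the mean of this sum is at most the mean of
\[
\sum_{s\in\nn}o_s\one\{p_s>\alpha_s\}\,g(R_{s-1})=\sum_{r\ge0}\{g(r)-g(r+1)\}\sum_{s\in\nn}o_s\one\{p_s>\alpha_s,\ R_{s-1}\le r\}.
\]
By \eqref{eq:D}, the inner sum is at most $\alpha(1+r)$. Summation by parts bounds the total by $\alpha\sum_rg(r)\le\alpha\log(e\rho)$, which is the first term in (b).

Now fix a real $r\ge\rho$, and put $\mu=\alpha(1+r)$ and $\theta=(1-\delta)/\mu$. Define
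\[
M_t=\prod_{s\le t,\ s\in\nn,\ R_{s-1}\le r}\bigl[(1+\theta)\one\{p_s\le\alpha_s\}+(1-\theta o_s)\one\{p_s>\alpha_s\}\bigr].
\]
Each factor is positive by \eqref{eq:D}, and has conditional mean at most one by \eqref{eq:odds}. If $R_t\le r$, then
\[
M_t\ge(1+\theta)^{V_t}(1-\theta D_t)\ge\delta(1+\theta)^{V_t}.
\]
Since $\alpha r\ge1/\delta$, we have $\log(1+\theta)\ge(1-\delta)/(\mu+1)\ge(1-\delta)/\{(1+2\delta)\alpha r\}$. Ville's inequality therefore gives, for $x>0$,
\[
\PP\Bigl(\exists t:\ \frac{r}{1+\delta}<R_t\le r,\ \FDP_t\ge x\Bigr)\le\frac1\delta\,e^{-x/(C\alpha)},\qquad C=\frac{(1+\delta)(1+2\delta)}{1-\delta}\le1+10\delta .
\]
The range $\rho<R_t\le m$ is covered by at most $1+\log m/\log(1+\delta)\le3\delta^{-1}\log m$ such intervals. A union bound and integration over $x$ show that the maximum of $\FDP_t$ over this range has mean at most $C\alpha\{1+\log(3\delta^{-2}\log m)\}$. This proves (b).

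\emph{The lower bound.} Every signal has $p$-value $W_0/(1+W_0)$ and is tested at that level. The policy will never let its wealth fall below $W_0$, so this is always allowed. Fix $x>0$ and integers $K\ge2$, $J\ge1$ and $0\le k\le n$, where $n=\lceil1/\alpha\rceil$.

The first stage is the example of Section~\ref{sec:setup} with $k$ pairs. It contributes $S_k$ to the FDR, and the policy passes it without quitting with probability $(1+\alpha)^{-k}$.

The second stage has $J$ rounds. Round $j$ consists of $n_j=nK^j$ signals followed by $v_j=\lceil xn_j\rceil$ nulls. The policy rejects the signals and earns $w_j=\alpha n_j\ge1$. It then tests the nulls in turn, each at odds $w_j$. At the first acceptance it pays $w_j$ and skips to the next round. If all $v_j$ nulls are rejected, the round \emph{succeeds} and the policy quits. Given that round $j$ is reached, it succeeds with probability
\[
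(1+1/w_j)^{-v_j}\ge e^{-v_j/w_j}\ge e^{-1-x/\alpha}.
\]
Round $j$ has length at most $(2+x)n_j$, so at most $(2+x)n_j/(K-1)$ hypotheses precede it. This bounds the number of earlier true discoveries. It also shows that both stages fit into the stream if $2(2+x)nK^J\le m$, and any remaining hypotheses are skipped. Under this condition,
\begin{equation}\label{eq:lower}
\Psi(\alpha,m)\ge S_k+(1+\alpha)^{-k}\bigl\{1-\exp(-Je^{-1-x/\alpha})\bigr\}\frac{x}{1+x+(2+x)/(K-1)} .
\end{equation}

For (a), take $k=0$. Let $m$ and $J$ tend to infinity, then $K$, and then $x$.

For (c), the upper bound follows from (b) by letting $\alpha\to0$ and then $\delta\to0$. For the lower bound, fix $\delta\in(0,1)$ and take $k=\lfloor\delta/\alpha\rfloor$. Then $(1+\alpha)^{-k}\ge e^{-\delta}$ and $S_k\ge e^{-\delta}\alpha\{\log(\delta/\alpha)-1\}$. If $m<\alpha^{-2}$, then $\log\log m=o(\log(1/\alpha))$ and the first stage suffices; it fits because $2k\le2/\alpha\le m$. If $m\ge\alpha^{-2}$, take
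\[
x=(1-\delta)\,\alpha\log\log m,\qquad K=1+\lceil1/\delta\rceil,\qquad J=\Bigl\lfloor\frac{\log m}{3\log K}\Bigr\rfloor .
\]
Then $x\to0$, and eventually $2(2+x)nK^J\le12\,m^{5/6}\le m$. Also $Je^{-x/\alpha}=J(\log m)^{\delta-1}\to\infty$. So the second term in \eqref{eq:lower} is at least $(1-o(1))\,e^{-\delta}x/(1+2\delta)$. Letting $\delta\to0$ proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fs}]
Suppose that the wealth just after a rejection is $w\le1/2$, and that no further rejection occurs. Let $a_j$ be the level used $j$ steps later and $w_j$ the wealth after that test, with $w_0=w$. Then
\[
a_j=\frac{w_{j-1}}{1+j},\qquad w_j=w_{j-1}\,\frac{j-w_{j-1}}{1+j-w_{j-1}} .
\]
The last fraction is at most $j/(1+j)$, so $w_j\le w/(1+j)$. It is also at least $\{j/(1+j)\}(1-w/j^2)$. Since $\sum_jj^{-2}<2$, we obtain
\begin{equation}\label{eq:levels}
\frac{(1-2w)\,w}{j(j+1)}\le a_j\le\frac{w}{j(j+1)},\qquad\sum_{j\ge1}a_j\le w .
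\end{equation}

Let $\alpha\le0.01$, fix an integer $L\ge2$, and put $D=100L$. The stream has $k$ rounds. Each consists of four signals followed by $D$ uniform nulls. The first signal of a round is its \emph{gate}. The first gate has $p$-value $W_0/2$, and every later gate has $p$-value
\[
g=\frac{3.6\,\alpha}{(D+1)(D+2)} .
\]
The remaining signals have $p$-value $\alpha/2$.

As long as no null has been rejected, all signals are rejected, and the wealth after the four signals of a round lies in $[4\alpha,5\alpha]$. This follows by induction. The first gate is tested at level $W_0/2$. The level just after any rejection is at least $\alpha/2$. By \eqref{eq:levels}, each later gate is tested at a level of at least $(1-10\alpha)4\alpha/\{(D+1)(D+2)\}\ge g$. The wealth carried into a round is at most $\alpha$, and the four rejections add $4\alpha$.

Now suppose that the first false rejection occurs at the $j$-th null of round $i$, with $2\le j\le L$. The wealth just afterwards is at most $5\alpha/2+\alpha=3.5\alpha$. Unless another null is rejected, \eqref{eq:levels} shows that every later signal is tested at a level of at most
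\[
\frac{3.5\,\alpha}{(D+1-j)(D+2-j)}\le\frac{3.5\,\alpha}{0.99^2(D+1)(D+2)}<g ,
\]
and is therefore accepted. By \eqref{eq:levels} again, the conditional probability that no later null is rejected is at least $1-4\alpha$. In that case $\FDP_m=1/(4i+1)$.

The probability of reaching this null with no earlier false rejection is at least $1-5\alpha k$. It is then rejected with probability at least $(1-10\alpha)4\alpha/\{j(j+1)\}$. Summing over the disjoint events indexed by $i$ and $j$ gives
\[
\E[\FDP_m]\ge(1-5\alpha k)(1-10\alpha)(1-4\alpha)\Bigl(\frac12-\frac1{L+1}\Bigr)\sum_{i=1}^k\frac{4\alpha}{4i+1}.
\]
With $k=\lfloor\delta'/\alpha\rfloor$ for fixed $\delta'>0$, the last sum is $(1+o(1))\,\alpha\log(1/\alpha)$ as $\alpha\to0$. It remains to take $\delta'$ small and $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lord}]
The lags $t,t-\tau_1,t-\tau_2,\dots$ are distinct, so $\alpha_t\le\alpha$. Also $\sum_{s\le t}\alpha_s\le\alpha(R_{t-1}\vee1)$. Since $\ell_s\le\alpha_s/(1-\alpha_s)$, Corollary~\ref{coro:linear} applies with $\beta=\alpha/(1-\alpha)$. This gives the upper bound for all three suprema.

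For the lower bound, fix $\delta\in(0,1)$ and choose $D$ with $\sum_{j\le D}\gamma_j\ge1-\delta$. Take $k=\lfloor\delta/\alpha\rfloor$ rounds, each made of one signal followed by $D$ uniform nulls. Give the signals the $p$-value $w_0\min_{t\le m}\gamma_t$, so that they are always rejected. Let $\tau$ be the time of the first false rejection, or $m$ if there is none.

On the path with no false rejection, all levels sum to at most $\alpha k\le\delta$. So each round is reached before $\tau$ with probability at least $1-\delta$. In round $i\ge2$, the levels spent on nulls sum to at least $(1-\delta)\alpha$, and a false rejection there gives $\FDP_\tau=1/(i+1)$. Hence
\[
\E[\FDP_\tau]\ge(1-\delta)\bigl(1-e^{-(1-\delta)\alpha}\bigr)\sum_{i=2}^k\frac1{i+1}=(1+o(1))(1-\delta)^2\,\alpha\log(1/\alpha).
\]
Letting $\delta\to0$ settles the first and third suprema. For the second, set the $p$-value of every signal after $\tau$ to one. The resulting model is adapted. No signal is rejected after $\tau$, so $\FDP_m\ge\FDP_\tau$.
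\end{proof}

\end{document}
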